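# The finite Balian–Low theorem by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nitzan and Olsen proved that the least time–frequency spread of a generator of a Gabor orthonormal basis on $\mathbb Z_{N^2}$ has order $\log N$. We give a short self-contained proof, valid for all $N\ge2$ and for Riesz bases, with explicit constants. The lower bound comes from summing a winding number over all translates of a square. The upper bound comes from the phase $\min(1,n/m)$.

## 1. Introduction

Write $e(t)=e^{2\pi it}$. Let $N\ge 2$ and $d=N^2$. For $b:\mathbb Z_d\to\mathbb C$ put

$$\|b\|^2=\frac1N\sum_{j=0}^{d-1}|b(j)|^2,\qquad \hat b(k)=\frac1N\sum_{j=0}^{d-1}b(j)e(-jk/d),\qquad \Delta b(j)=b(j+1)-b(j),$$

and

$$\alpha(b)=\|N\Delta b\|^2+\|N\Delta\hat b\|^2 .$$

The Gabor system of $b$ consists of the $d$ vectors $b_{k,l}(j)=e(lj/N)\,b(j-kN)$, where $0\le k,l<N$. For $0<A\le B$, call $b$ an *$(A,B)$-generator* if

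$$A\sum|c_{k,l}|^2\le\Big\|\sum c_{k,l}b_{k,l}\Big\|^2\le B\sum|c_{k,l}|^2$$

for all coefficients $c_{k,l}$. The case $A=B=1$ is that of an orthonormal basis. Let $\alpha_{A,B}(N)$ be the infimum of $\alpha(b)$ over all $(A,B)$-generators.

**Theorem 1.** *For all $N\ge2$ and $0<A\le B$,*

$$A\Big(\frac{\lfloor\log_2N\rfloor}{4}-\frac16\Big)\ \le\ \alpha_{A,B}(N)\ \le\ 8\pi^2A\,(1+\log N).$$

*In particular, $\frac{A}{17}\log N\le\alpha_{A,B}(N)\le 20\pi^2A\log N$.*

### Earlier proofs

The estimate $\alpha_{A,B}(N)\asymp\log N$ is the main theorem of Nitzan and Olsen [8, Theorem 1.1 and Remark 1.2]. It settled a conjecture of Lammers and Stampe [6]. Their proof has four parts:

1. a comparison of $\alpha$ with an auxiliary energy, up to a factor $2$ and an additive error $8\pi^2B$;
2. a lemma, proved by choosing branches of the argument, that a quasi-periodic function must jump, and its extension to approximate sublattices;
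3. an inductive selection of jumps at all dyadic scales, such that no two selected points share a row or a column;
4. for the upper bound, derivative estimates on several regions for a function from [3] built with smooth cutoffs.

Northington and Park [9] gave a second proof of the lower bound, for $N\ge200\sqrt{B/A}$. They deduce it from the finite quantitative Balian–Low theorem of [8], which itself rests on part 2 and a smoothing argument.

Related logarithmic bounds for vortex energies are usually obtained from the ball construction of Jerrard [5] and Sandier [10]; see [1] for a lattice model.

### What is new

The contribution is the proof, which occupies Sections 2–4 and quotes nothing beyond the finite Parseval identity.

- An exact identity replaces part 1.
- One double count replaces parts 2 and 3. There are no sublattices, no selection and no induction. The same edge may be counted at many scales, since its contributions form a geometric series.
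- In part 4 the cutoffs are dropped, and the differences are computed directly.

The resulting constants do not depend on $B$. For $A=B=1$ and $N\to\infty$, we recover the lower constant $1/(4\log2)$ of [8, Remark 1.4] and halve the upper constant $16\pi^2$ given there.

Section 5 is not needed for Theorem 1. It shows that the same ideas give the rectangular and quantitative finite theorems of [8].

Several ingredients are borrowed. The use of the Zak transform, and the principle that each dyadic scale contributes a constant, come from [8]. Integer-valued circulations of principal arguments are standard in lattice gauge theory; see for example [4]. Our example simplifies the one in [3].

## 2. The Zak transform

The facts in this section are standard [2], and we include their proofs. The Zak transform of $b$ is

$$W(m,n)=\sum_{j=0}^{N-1}b(m-jN)\,e(jn/N),\qquad (m,n)\in\mathbb Z^2 .$$

It satisfies

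$$W(m+N,n)=e(n/N)\,W(m,n),\qquad W(m,n+N)=W(m,n).\tag{1}$$

Let $D=\{0,\dots,N-1\}^2$. For fixed $m$, the function $W(m,\cdot)$ is a discrete Fourier transform of the values of $b$ on the class $m \bmod N$. Hence every function on $D$ comes from exactly one $b$, and

$$\sum_D|W|^2=d\,\|b\|^2.\tag{2}$$

The Zak transform of $\sum c_{k,l}b_{k,l}$ is $PW$, where $P(m,n)=\sum c_{k,l}\,e((lm-kn)/N)$. Here $P$ is an arbitrary function on $D$, and $\sum_D|P|^2=d\sum|c_{k,l}|^2$. So (2) gives

$$b\text{ is an }(A,B)\text{-generator}\iff A\le|W|^2\le B\text{ everywhere.}\tag{3}$$

The sequences $b(j+1)$ and $e(-j/d)b(j)$ have Zak transforms

$$XW(m,n):=W(m+1,n),\qquad YW(m,n):=e(-m/d)\,W(m,n+1).$$

Also, $\Delta\hat b$ is the Fourier transform of $(e(-j/d)-1)b(j)$. Parseval's identity and (2) therefore give

$$\alpha(b)=\sum_D\big(|XW-W|^2+|YW-W|^2\big).\tag{4}$$

## 3. The lower bound

Let $b$ be an $(A,B)$-generator, so that $|W|^2\ge A$. The functions $W$, $XW$ and $YW$ all satisfy (1). Hence $XW/W$ and $YW/W$ are functions on the torus $\mathbb Z_N^2$.

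This torus has $2N^2$ directed edges. Attach the ratio $(XW/W)(m,n)$ to the edge from $(m,n)$ to $(m+1,n)$, and the ratio $(YW/W)(m,n)$ to the edge from $(m,n)$ to $(m,n+1)$. Define the *label* $\theta_a\in(-\frac12,\frac12]$ of an edge $a$ by requiring that its ratio have argument $2\pi\theta_a$.

If $|z|^2,|w|^2\ge A$ and $z/w$ has argument $2\pi\theta$ with $|\theta|\le\frac12$, then

$$|z-w|^2=(|z|-|w|)^2+4|zw|\sin^2\pi\theta\ \ge\ 4A\sin^2\pi\theta\ \ge\ 16A\theta^2 .\tag{5}$$

By (4), it follows that

$$\alpha(b)\ge16A\sum_a\theta_a^2.\tag{6}$$

**Lemma.** *Let $r$ be an integer with $1\le r\le N/2$, and call an edge $a$ heavy if $|\theta_a|>1/(8r)$. Then*

$$\frac1r\sum_{a\text{ heavy}}|\theta_a|\ \ge\ \frac14-\frac{r^2}{2N^2}.$$

*Proof.* Put $\varepsilon=r^2/N^2\le\frac14$. Let $S$ run over the $N^2$ squares $[m,m+r]\times[n,n+r]$ with $(m,n)\in D$. Let $\gamma_S$ be the sum of the labels on the bottom and right sides of $S$, minus the sum on the top and left sides.

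Multiply the ratios around $S$, inverting those on the top and left sides. The values of $W$ cancel, leaving

$$e(-r(m+r)/d)\,e(rm/d)=e(-\varepsilon).$$

Hence $\nu_S=\gamma_S+\varepsilon$ is an integer. As $S$ varies, each edge of the torus occurs $r$ times with each sign. So $\sum_S\gamma_S=0$, that is,

$$\sum_S\nu_S=r^2 .$$

Let $h_S$ be the sum of $|\theta_a|$ over the heavy edges on the boundary of $S$. The other boundary edges contribute at most $4r\cdot\frac1{8r}=\frac12$ to $\gamma_S$. Thus $h_S\ge\nu_S-(\frac12+\varepsilon)$. If $\nu_S\ge1$, this implies

$$h_S\ge(\tfrac12-\varepsilon)\,\nu_S .$$

If $\nu_S\le0$, the same inequality holds because $h_S\ge0$. Summing it over $S$ gives

$$2r\sum_{a\text{ heavy}}|\theta_a|=\sum_Sh_S\ \ge\ (\tfrac12-\varepsilon)\,r^2 .$$

Divide by $2r^2$. ∎

Now let $J=\lfloor\log_2N\rfloor$, and add the inequalities of the lemma for $r=1,2,4,\dots,2^{J-1}$. An edge $a$ is heavy exactly when $1/r<8|\theta_a|$. These values of $1/r$ form a geometric progression with sum at most $16|\theta_a|$. Therefore

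$$16\sum_a\theta_a^2\ \ge\ \frac J4-\frac{1+4+\dots+4^{J-1}}{2N^2}\ \ge\ \frac J4-\frac16 .$$

Together with (6), this proves the lower bound.

## 4. The upper bound

For $0\le n\le N$ define

$$H(m,n)=\min(1,n/m)\quad(1\le m\le N),\qquad H(0,n)=H(1,n).$$

Let $b$ be the sequence whose Zak transform is $W=e(H)$ on $D$. By (3), $\sqrt A\,b$ is an $(A,B)$-generator. The numbers $H(0,n)$, $H(m,0)$ and $H(m,N)$ are integers, and $H(N,n)=n/N$. So by (1), the formula $W=e(H)$ also holds when $m=N$ or $n=N$.

We estimate (4) column by column, using $|e(s)-e(t)|\le2\pi|s-t|$. Column $m=0$ contributes nothing, since there $XW=YW=W=1$.

Let $1\le m<N$. The difference $H(m,n)-H(m+1,n)$ equals $\frac{n}{m(m+1)}\le\frac1m$ for $1\le n\le m$, and vanishes otherwise. Hence

$$\sum_{n=0}^{N-1}|XW-W|^2(m,n)\le\frac{4\pi^2}{m}.$$

The difference $v_n=H(m,n+1)-H(m,n)$ equals $1/m$ for $0\le n<m$, and vanishes otherwise. Hence

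$$\sum_{n=0}^{N-1}|YW-W|^2(m,n)\le4\pi^2\sum_{n=0}^{N-1}\Big(v_n-\frac md\Big)^2=4\pi^2\Big(\frac1m-\frac{2m}{d}+\frac{Nm^2}{d^2}\Big)\le\frac{4\pi^2}m,$$

because $Nm\le d$. Thus

$$\alpha(\sqrt A\,b)\le8\pi^2A\sum_{m=1}^{N-1}\frac1m\le8\pi^2A(1+\log N).$$

For the last assertion of Theorem 1, note that when $N\ge2$,

$$\frac J4-\frac16\ge\frac J{12}\ge\frac{\log_2N}{24}\ge\frac{\log N}{17},\qquad 1+\log N\le\frac52\log N .$$

This completes the proof of Theorem 1. ∎

## 5. Complements

Now let $M,N\ge2$ and $d=MN$. As in [8], put

$$\|b\|^2=\frac1M\sum_j|b(j)|^2,\qquad \hat b(k)=\frac1M\sum_jb(j)e(-jk/d),\qquad\alpha(b)=M\sum|\Delta b|^2+N\sum|\Delta\hat b|^2 .$$

The Gabor system is $b_{k,l}(j)=e(lj/M)\,b(j-kM)$, where $0\le k<N$ and $0\le l<M$. Define $(A,B)$-generators and $\alpha_{A,B}(M,N)$ as before.

Set $W(m,n)=\sum_{j=0}^{N-1}b(m-jM)e(jn/N)$ and $D=\{0,\dots,M-1\}\times\{0,\dots,N-1\}$. The computations of Section 2 give (1) with $m+M$ in place of $m+N$. They give (2), (3) and the formulas for $X$ and $Y$ unchanged. Identity (4) becomes

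$$\alpha(b)=\frac MN\sum_D|XW-W|^2+\frac NM\sum_D|YW-W|^2.\tag{7}$$

### 5.1. Rectangular lattices

The following contains [8, Theorem 1.9].

**Theorem 2.** *With $K=\min(M,N)$ and $J=\lfloor\log_2K\rfloor$,*

$$\frac A2\Big(\frac J4-\frac16\Big)\le\alpha_{A,B}(M,N)\le8\pi^2A(1+\log K).$$

*Proof.* For the lower bound, label the edges of $\mathbb Z_M\times\mathbb Z_N$ as in Section 3. Let $\lambda=\lfloor M/K\rfloor$ and $\mu=\lfloor N/K\rfloor$. Put $\varphi_a=\lambda|\theta_a|$ on horizontal edges and $\varphi_a=\mu|\theta_a|$ on vertical edges.

For $1\le r\le K/2$, repeat the proof of the lemma with rectangles of width $\lambda r$ and height $\mu r$, calling $a$ heavy if $\varphi_a>1/(8r)$. Now $\varepsilon=\lambda\mu r^2/d\le r^2/K^2$ and $\sum_S\nu_S=\lambda\mu r^2$. The edges that are not heavy still contribute at most $\frac12$ to $\gamma_S$. Therefore

$$2r\sum_{a\text{ heavy}}\varphi_a=\sum_Sh_S\ge\Big(\frac12-\frac{r^2}{K^2}\Big)\lambda\mu r^2 .$$

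Dividing by $2r^2$ and summing over dyadic $r$ gives $16\sum_a\varphi_a^2\ge\lambda\mu(\frac J4-\frac16)$. Since $\lambda/\mu\le2M/N$ and $\mu/\lambda\le2N/M$, the lower bound follows from (5) and (7).

For the upper bound, take $W=e(H)$ with

$$H(m,n)=\min(1,n/\ell_m),\qquad \ell_m=1+m(N-1)/M\quad(0\le m\le M).$$

The boundary conditions hold because $\ell_0=1$ and $\ell_M=N$.

The difference $H(m,n)-H(m+1,n)$ vanishes unless $1\le n<\ell_{m+1}$. It lies between $0$ and $1-\ell_m/\ell_{m+1}\le N/(M\ell_{m+1})$. So the sum of its squares over $n$ is at most $N^2/(M^2\ell_{m+1})$.

In column $0$ we have $YW=W$. In column $m\ge1$, the vertical differences $v_n$ lie in $[0,1/\ell_m]$ and have sum $1$. So $\sum_n(v_n-m/d)^2\le1/\ell_m$, as in Section 4. By (7),

$$\alpha(b)\le8\pi^2\Sigma,\qquad\text{where}\quad\Sigma=\frac NM\sum_{m=1}^M\frac1{\ell_m}.$$

Since $\ell_m\ge mN/M$, we have $\Sigma\le1+\log M$. Comparison with an integral also gives $\Sigma\le\frac N{N-1}\log N\le1+\log N$. Finally, replace $b$ by $\sqrt A\,b$. ∎

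### 5.2. The tail estimate

The following contains [8, Theorems 1.5, 1.10 and 5.3]. As in [7, 8], we compare the jumps of $W$ with a smoothed version. The jumps are now counted by summing winding numbers. The smoothing uses the triangle wave, as in a classical proof of Bernstein's inequality.

**Theorem 3.** *Let $b$ be an $(A,B)$-generator and put $\kappa=\frac1{16}\sqrt{A/B}$. For positive integers $Q\le\kappa N$ and $R\le\kappa M$,*

$$T:=\frac1M\sum_{j=MQ}^{d-1}|b(j)|^2+\frac1N\sum_{k=NR}^{d-1}|\hat b(k)|^2\ \ge\ \frac{A^2}{2^{16}B\,QR}.$$

*Proof.* Put

$$r=\lfloor\kappa M/R\rfloor,\qquad s=\lfloor\kappa N/Q\rfloor,\qquad U=e(-\kappa/2)X^r,\qquad V=e(\kappa/2)Y^s.$$

Then $\kappa^2/(4QR)\le rs/d\le1/256$.

*Counting jumps.* Let $2\pi p$ and $2\pi q$ be the principal arguments of $UW/W$ and $VW/W$. As in the lemma, the numbers

$$\nu(m,n)=p(m,n)+q(m+r,n)-p(m,n+s)-q(m,n)+rs/d$$

are integers, and their sum over $D$ is $rs$. Each is at most $2$, so at least $rs/2$ of them are positive. If $\nu(m,n)\ge1$, one of its four phases exceeds $1/6$ in modulus. Each phase occurs in two of the numbers $\nu(m,n)$. By (5), at least $rs/4$ of the $2d$ values of $|UW-W|$ and $|VW-W|$ on $D$ are therefore at least $\sqrt A$.

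*Smoothing.* Let $L=\lfloor1/(2\kappa)\rfloor$ and

$$\Lambda(t)=\frac1L\arcsin(\sin2\pi Lt)=\frac4{\pi L}\sum_{j\ge0}\frac{(-1)^j\sin(2\pi(2j+1)Lt)}{(2j+1)^2}.$$

Then $\Lambda(t)=2\pi t$ for $|t|\le\kappa/2$. The moduli of the Fourier coefficients of $\Lambda$ sum to $\pi/(2L)\le2\pi\kappa$. Expanding the exponential gives $\exp(i\Lambda(t))=1+\sum_{l\in\mathbb Z}f_l\,e(lt)$, where by convexity

$$\sum_l|f_l|\le\exp(2\pi\kappa)-1\le16\kappa\,(\exp(\pi/8)-1)\le8\kappa .$$

Set $U'=I+\sum f_lU^l$ and $V'=I+\sum f_lV^l$. The operators $U$ and $V$ preserve the supremum norm. Hence $|U'W-W|$ and $|V'W-W|$ are everywhere at most $8\kappa\sqrt B=\sqrt A/2$. Combined with the count of jumps, this gives

$$\sum_D\big(|UW-U'W|^2+|VW-V'W|^2\big)\ge\frac{rs}4\cdot\frac A4 .\tag{8}$$

The function $g(t)=e(t)-\exp(i\Lambda(t))$ has modulus at most $2$ and vanishes for $|t|\le\kappa/2$. Applying $U-U'$ to $W$ multiplies $\hat b(k)$ by $g(rk/d-\kappa/2)$, which is zero for $0\le k<NR$. Applying $V-V'$ multiplies $b(j)$ by $g(\kappa/2-sj/d)$, which is zero for $0\le j<MQ$. By (2) and Parseval's identity, the left side of (8) is at most $4dT$. Therefore

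$$T\ge\frac{A\,rs}{64\,d}\ge\frac{A\kappa^2}{256\,QR}=\frac{A^2}{2^{16}B\,QR}.\qquad∎$$
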